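\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frn{\mathfrak{n}}
\newcommand\CC{\mathbb{C}}
\newcommand\pone{\mathbb{P}^1}
\newcommand\mv{\mathcal{V}}
\newcommand\mh{\mathcal{H}}
\newcommand\mc{\mathcal{C}}
\newcommand\mr{\mathcal{R}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of unitarity of the KZ connection]{A short proof of the unitarity of the KZ/Hitchin connection on conformal blocks in genus $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belkale's theorem that, for every simple Lie algebra and every level, the KZ/Hitchin connection on genus zero conformal blocks preserves a unitary metric of geometric origin. One Laurent expansion reduces the convergence of the integral defining the metric to three inequalities for weights of integrable modules. These are proved in a few lines, with no induction and no appeal to the classification of root systems. Mixed Hodge theory is not needed.
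\end{abstract}
\maketitle

\section{Introduction}
Let $\frg$ be a complex simple Lie algebra, $k\geq 0$ an integer, and $\lambda_1,\dots,\lambda_N$ dominant integral weights of level at most $k$. These data determine a vector bundle $\mv$ of conformal blocks on the space $\mc$ of $N$-tuples $z=(z_1,\dots,z_N)$ of distinct points of $\mathbb{A}^1$ \cite{TUY}. It carries the flat Knizhnik--Zamolodchikov (KZ) connection, which is the genus $0$ form of the WZW/Hitchin connection.

The existence of a flat unitary metric on $\mv$ follows from work of Kirillov and Wenzl on quantum groups \cite{Ki,W}, which gives no formula for it. A formula had been proposed by Falceto, Gaw\k{e}dzki and Kupiainen \cite{FGK}. To a block $\Psi\in\mv_z$ one attaches its Schechtman--Varchenko form $\omega_\Psi$ \cite{SV}, a holomorphic form of top degree on a finite cover $Y_z$ of a hyperplane complement in some $\mathbb{A}^M$ (see Section~\ref{s:ext}), and one takes the $L^2$ norm of this form. The main difficulty is to show that the norm is finite. Ramadas \cite{R} overcame it for $\mathfrak{sl}_2$, and Belkale \cite{B} did so in general. We reprove their theorem.

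\begin{theorem}\label{main}
For every $\frg$, $k$ and $\lambda_1,\dots,\lambda_N$, the KZ/Hitchin connection on $\mv$ preserves a unitary metric of geometric origin. More precisely:
\begin{enumerate}
\item For all $z\in\mc$ and $\Psi\in\mv_z$, the form $\omega_\Psi$ is square integrable, and it extends holomorphically to every smooth projective compactification $\overline{Y}_z$ of $Y_z$.
\item Over a dense Zariski open subset of $\mc$ the $\overline{Y}_z$ can be chosen to form a smooth projective family, and $\Psi\mapsto[\omega_\Psi]$ is a flat embedding of $\mv$ in the Gauss--Manin system $H^M(\overline{Y}_z,\CC)$, with image in $H^{M,0}$.
\item The Hermitian form
$$(\Psi,\Psi')=(\sqrt{-1})^{M^2}\int_{Y_z}\omega_\Psi\wedge\overline{\omega_{\Psi'}}$$
is positive definite, and is preserved by the connection on all of $\mc$.
\end{enumerate}
\end{theorem}

For $\mathfrak{sl}_2$, Ramadas' proof was shortened by Looijenga and Varchenko \cite{LV}. For general $\frg$, the only earlier proof that we know is the one in \cite{B}. Later work characterizes the image of the embedding in classical types and $G_2$ \cite{BM}, and adapts the argument of \cite{B} to a non-zero weight at infinity \cite{BF}. That argument runs as follows.
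\begin{enumerate}
\item[(a)] The form $\omega_\Psi$ is written as a correlation function times a master function. It is square integrable if its logarithmic degree is positive along three kinds of strata on which variables collide.
\item[(b)] A power series expansion and the norm inequality for weights of integrable modules give one lower bound for this degree.
\item[(c)] A second bound comes from an inductive procedure, carried out for each kind of stratum, which merges variables until the leading term has no poles on the diagonals. The two bounds are combined by means of two lemmas on root systems. One treats $G_2$ separately, and the other is checked from tables.
\item[(d)] Flatness is deduced from the results of \cite{SV}, mixed Hodge theory and a semisimplicity theorem.
\end{enumerate}

\subsection{The steps of the present proof}
We keep (a) and (b), and remove (c), which takes up most of \cite[\S\S4--6]{B}. The expansion in (b) produces a weight $\lambda-\gamma$ at some depth $n$ in an integrable module. Here $\gamma$ is the sum of the simple roots carried by the colliding variables. For collisions at a marked point the norm inequality is already enough. For all other collisions the module is the vacuum module, and \emph{a weight at depth $n$ in the vacuum module is a sum of at most $n$ roots}. This remark supplies everything that is missing, and all strata are handled together in Section~\ref{s:deg}.

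In (d), we pass from $Y_z$ to $\overline{Y}_z$ using only Griffiths transversality and the Hodge--Riemann relations (Section~\ref{s:unit}). The flatness theorem of \cite{SV} is quoted in \cite{B}. For completeness we give a direct proof of the case we need; a reader who grants that theorem can skip Section~\ref{s:two}. No result of \cite{B} is assumed.

\subsection{Acknowledgement of sources}
The plan of embedding $\mv$ in the $(M,0)$ part of a Gauss--Manin system is due to Ramadas. The use of correlation functions, their expansions and the norm inequality for this purpose is due to Belkale. The passage from logarithmic degrees to integrability follows \cite{LV}. Lemma~\ref{formula} and its proof by residues are known \cite{ATY,B}, and Proposition~\ref{flat} is due to Schechtman and Varchenko. The series $g$ of Section~\ref{s:two} is an algebraic version of the unipotent gauge transformation used in \cite{FGK} and \cite[\S3.1]{FG}. Two of the three inequalities in Lemma~\ref{weights} can also be read off from the Casimir inequality \cite[Proposition 11.4(b)]{K}. Our contribution is the replacement of step (c) by that lemma, together with the more direct treatment of step (d).

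\section{Background from the theory of conformal blocks}
Fix a triangular decomposition $\frg=\frn_-\oplus\frh\oplus\frn_+$. Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots. We identify $\frh$ with $\frh^*$ by the invariant form with $|\theta|^2=(\theta,\theta)=2$, and write $\Omega\in\frg\otimes\frg$ for the Casimir tensor of this form. The dual Coxeter number is $g^*=1+(\rho,\theta)\geq2$, and we put $\kappa=k+g^*$. Every root $\alpha$ satisfies
\begin{equation}\label{roots}
|\alpha|^2\leq 2,\qquad (\rho,\alpha)\leq g^*-1 .
\end{equation}
For a positive root $\alpha$, the number $2(\rho,\alpha)/|\alpha|^2$ is the height of the coroot $\alpha^\vee$. It is $1$ if $\alpha$ is simple, and larger otherwise.

\subsection{Integrable modules}
Write $X(m)=X\otimes\xi^m$ in the affine Lie algebra $\frg\otimes\CC((\xi))\oplus\CC c$. For a dominant integral weight $\lambda$ with $(\lambda,\theta)\leq k$, let $\mh_\lambda=\bigoplus_{n\geq0}\mh_\lambda(n)$ be the irreducible integrable module of level $k$ and highest weight $\lambda$. We call $n$ the \emph{depth}. The operator $X(m)$ lowers depth by $m$, and $\mh_\lambda(0)$ is the irreducible $\frg$-module $V_\lambda$. In the vacuum module, $\mh_0(n)$ is spanned by the vectors
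\begin{equation}\label{pbw}
X_1(-m_1)\cdots X_r(-m_r)|0\rangle,\qquad m_j\geq1,\quad m_1+\dots+m_r=n,
\end{equation}
where each $X_j$ is a root vector or lies in $\frh$.

The norm inequality \cite[Proposition 11.4(a)]{K} says that every weight $\mu$ of $\frh$ in $\mh_\lambda(n)$ satisfies
\begin{equation}\label{kac}
|\mu|^2\leq|\lambda|^2+2kn .
\end{equation}
We recall the reason. The corresponding affine weight has square length $|\mu|^2-2kn$, and is conjugate under the affine Weyl group to a dominant weight $\nu$ of the module. If $\Lambda$ is the highest affine weight, then $\Lambda-\nu$ is a sum of affine simple roots, so $|\Lambda|^2-|\nu|^2=(\Lambda-\nu,\Lambda+\nu)\geq0$.

\subsection{Conformal blocks and the KZ connection}
The facts in the rest of this section are in \cite{TUY} and \cite[Chapters 3 and 6]{U}. Let $P_1,\dots,P_r\in\pone$ be distinct points, each carrying a module $\mh_{\lambda_j}$. As local coordinate $\xi$ at $P_j$ we use $x-P_j$, or $1/x$ if $P_j=\infty$. A \emph{conformal block} is a linear form on $\bigotimes_j\mh_{\lambda_j}$ invariant under $\frg\otimes\mathcal{O}(\pone-\{P_1,\dots,P_r\})$, which acts through Laurent expansion at the $P_j$.

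For $z\in\mc$, let $\mv_z$ be the space of blocks for the points $z_1,\dots,z_N$. Restriction to $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_N}$ embeds $\mv_z$ in $(V^*)^{\frg}$, and makes $\mv$ a subbundle of a trivial bundle. This subbundle is preserved by the KZ connection, whose flat sections are the solutions of
\begin{equation}\label{KZ}
\kappa\,\frac{\partial\Psi}{\partial z_i}=\sum_{j\neq i}\frac{\Psi\circ\Omega_{ij}}{z_i-z_j},\qquad i=1,\dots,N.
\end{equation}
Here $\Omega_{ij}$ is $\Omega$ acting on the $i$th and $j$th factors of $V$.

\subsection{Correlation functions and propagation of vacua}\label{s:corr}
A block $\Psi$, a vector $u\in\bigotimes_j\mh_{\lambda_j}$ and elements $X_1,\dots,X_M\in\frn_-$ determine a rational function of $t_1,\dots,t_M$, the correlation function
$$G=\langle\Psi|X_1(t_1)\cdots X_M(t_M)|u\rangle$$
(see \cite[Theorem 3.24]{U}). It is linear in each of $\Psi$, $X_a$, $u$, symmetric in the pairs $(X_a,t_a)$, and equal to $\Psi(u)$ if $M=0$. It has the following properties.
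\begin{enumerate}
\item[(C1)] The one-form $G\,dt_1$ on $\pone$ is regular away from $t_2,\dots,t_M$ and the $P_j$.
\item[(C2)] At $t_1=t_b$ it has at most a simple pole. The residue is obtained by deleting $X_1(t_1)$ and replacing $X_b$ by $[X_1,X_b]$.
\item[(C3)] For $m\in\mathbb{Z}$, the residue of $\xi(t_1)^mG\,dt_1$ at $P_j$ is obtained by deleting $X_1(t_1)$ and applying $X_1(m)$ to the $j$th factor of $u$.
\item[(C4)] Place $\mh_0$ at any further point of $\pone$. There is a unique block $\widehat\Psi$ for the enlarged set of points with $\widehat\Psi(u\otimes|0\rangle)=\Psi(u)$ for all $u$. Replacing $(\Psi,u)$ by $(\widehat\Psi,u\otimes|0\rangle)$ does not change $G$.
\end{enumerate}

\section{Statement of the extension theorem}\label{s:ext}
We may assume that $\mv\neq0$. Then $0$ is a weight of $V$, so
$$\lambda_1+\dots+\lambda_N=\beta_1+\dots+\beta_M$$
for some simple roots $\beta_a$, possibly with repetitions. If $M=0$, all $\lambda_i$ vanish and the connection is trivial, so we assume $M\geq1$. Choose non-zero $f_a\in\frg_{-\beta_a}$ and highest weight vectors $v_i\in V_{\lambda_i}$. For $\Psi\in\mv_z$ set
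$$G_\Psi=\langle\Psi|f_1(t_1)\cdots f_M(t_M)|v\rangle,\qquad v=v_1\otimes\dots\otimes v_N .$$

\subsection{A formula for $G_\Psi$}
For $I\subseteq[M]=\{1,\dots,M\}$ define
$$g_I(x)=\sum\frac{f_{a_1}\cdots f_{a_\ell}}{(t_{a_1}-t_{a_2})\cdots(t_{a_{\ell-1}}-t_{a_\ell})(t_{a_\ell}-x)}\in U(\frn_-),\qquad g_\emptyset=1,$$
where the sum is over all orderings $(a_1,\dots,a_\ell)$ of $I$. For a decomposition $\pi=(I_1,\dots,I_N)$ of $[M]$ into disjoint, possibly empty, subsets, put
$$w_\pi=g_{I_1}(z_1)v_1\otimes\dots\otimes g_{I_N}(z_N)v_N,\qquad\text{and let}\quad w=\sum_\pi w_\pi .$$

\begin{lemma}\label{formula}
We have $G_\Psi=\Psi(w)$. If $\Psi\neq0$, then $G_\Psi\neq0$.
\end{lemma}
\begin{proof}
We prove the formula by induction on $M\geq 0$, allowing arbitrary $f_a\in\frn_-$ and $v_i\in V_{\lambda_i}$. As functions of $t_1$, both sides vanish at $\infty$ and have at most simple poles, located at the $z_i$ and the $t_b$. The residue of $w$ at $z_i$ comes from the orderings of $I_i$ that end in $1$. It is the expression $w$ in the remaining variables, with $f_1v_i$ in place of $v_i$. The residue at $t_b$ comes from the orderings in which $1$ and $b$ are adjacent. It is the expression $w$ in the remaining variables, with $f_1f_b-f_bf_1$ in place of $f_b$. By (C2), (C3) and induction the two sides have the same residues, so they are equal.

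By (C3), the iterated residues of $G_\Psi$ at the points $z_i$ are the values of $\Psi$ on the vectors obtained from $v$ by applying each $f_a$ to one factor, in any order. These vectors span the zero weight space of $V$, and $\Psi$ vanishes on the other weight spaces. This proves the second assertion.
\end{proof}

\subsection{The master function}
Attach the weight $\mu(z_i)=\lambda_i$ to the coordinate $z_i$, and $\mu(t_a)=-\beta_a$ to $t_a$. These $N+M$ weights add up to $0$. The master function of \cite{SV} is
$$\mr=\prod_{p\prec q}(p-q)^{-(\mu(p),\mu(q))/\kappa},$$
where $p\prec q$ means that $p$ precedes $q$ in the list $t_1,\dots,t_M,z_1,\dots,z_N$. Let $X_z\subset\mathbb{A}^M$ be the set of $t$ for which the entries of this list are distinct. Choose a common denominator $D$ of the exponents, so that $\Pi=\mr^D$ is a rational function, and put
$$Y_z=\{(t,\eta)\in X_z\times\CC:\ \eta^D=\Pi(t,z)\}.$$
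This is an unramified, possibly disconnected, cover of $X_z$ on which $\mr=\eta$ is single valued. The Schechtman--Varchenko form of $\Psi$ is the holomorphic form
$$\omega_\Psi=\mr\,G_\Psi\,dt_1\wedge\dots\wedge dt_M$$
on $Y_z$. We also regard it as a multivalued form on $(\pone)^M$.

\subsection{The extension theorem}
\begin{theorem}\label{ext}
The form $\omega_\Psi$ is square integrable on $Y_z$, and extends holomorphically to every smooth compactification. If $\Psi$ is a local holomorphic section of $\mv$, the $L^2$ norm of $\omega_{\Psi(z)}$ is continuous in $z$.
\end{theorem}

By a \emph{stratum} we mean a subvariety of $(\pone)^M$ of one of the following kinds, where $A$ is a non-empty subset of $[M]$:
\begin{enumerate}
\item[(S1)] the $t_a$ with $a\in A$ are all equal, where $|A|\geq2$;
\item[(S2)] $t_a=z_i$ for all $a\in A$, for a fixed $i$;
\item[(S3)] $t_a=\infty$ for all $a\in A$.
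\end{enumerate}
For a stratum $S$, let $\ord_S$ denote the (rational) order of vanishing of a function along the exceptional divisor of the blow-up of $S$. If $\omega=F\,d\xi_1\wedge\dots\wedge d\xi_M$ in coordinates at a general point of $S$, its \emph{logarithmic degree} along $S$ is
$$d^S(\omega)=\ord_SF+\operatorname{codim}S .$$
Thus the pull-back of $\omega$ has order $d^S(\omega)-1$ along the exceptional divisor.

\begin{theorem}\label{deg}
If $\Psi\neq0$, then $d^S(\omega_\Psi)>0$ for every stratum $S$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{deg} implies Theorem~\ref{ext}]
Blow up the strata, or rather their strict transforms, in order of increasing dimension. The result is the wonderful compactification of $X_z$. It is smooth and projective, and its boundary is a normal crossing divisor whose components are the exceptional divisors of the strata (\cite{Li}; see also the proof of \cite[Proposition 3.2]{LV}). The construction works in the family over $\mc$. Indeed, near any point of $(\pone)^M\times\mc$ the arrangement is a product with the base, as one sees by using $t_a-z_i$ as a coordinate whenever it vanishes at that point.

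Let $\Psi$ be a non-zero local holomorphic section of $\mv$. Take local coordinates $(u,z)$ on the family in which the boundary is $u_1\cdots u_r=0$. By Lemma~\ref{formula},
$$\omega_\Psi=u_1^{d_1-1}\cdots u_r^{d_r-1}\,h(u,z)\,du_1\wedge\dots\wedge du_M,$$
where $h$ is holomorphic and the $d_j$ are the logarithmic degrees for general $z$. They are positive, so $\prod_j|u_j|^{2d_j-2}$ is locally integrable. A partition of unity and dominated convergence show that the $L^2$ norm is finite and continuous in $z$. Finally, a square integrable holomorphic form of top degree extends holomorphically across any nowhere dense analytic subset of a complex manifold.
\end{proof}

\section{Proof of Theorem~\ref{deg}: all strata at once}\label{s:deg}
Renumber the variables so that $A=\{1,\dots,L\}$, and put $\gamma=\beta_1+\dots+\beta_L$. Attach to $S$ a point $P\in\pone$ and a weight $\lambda$, as follows:
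$$\text{(S1): } P\in\mathbb{A}^1\text{ general},\ \lambda=0;\qquad
\text{(S2): } P=z_i,\ \lambda=\lambda_i;\qquad
\text{(S3): } P=\infty,\ \lambda=0 .$$
By (C4), we may suppose in each case that $P$ is a marked point carrying $\mh_\lambda$, and that the factor of $v$ at $P$ is a highest weight vector $|\lambda\rangle$.

Let $\xi$ be the coordinate at $P$, and $\xi_a=\xi(t_a)$. Fix general values of $t_{L+1},\dots,t_M$ and general numbers $\tau_a$ with $0<|\tau_L|<\dots<|\tau_1|$. The curve
\begin{equation}\label{curve}
s\mapsto(\xi_1,\dots,\xi_L)=(s\tau_1,\dots,s\tau_L)
\end{equation}
lifts to the blow-up of $S$, where it meets the exceptional divisor transversally at a general point. So $\ord_S$ is the order at $s=0$ along this curve.

\subsection{The order of the correlation function}
By (C1), $G_\Psi$ has a convergent Laurent expansion on a domain $0<|\xi_L|<\dots<|\xi_1|<\epsilon$. Its coefficients are found by taking residues in $\xi_L,\dots,\xi_1$, in this order. By (C3),
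$$G_\Psi\,dt_1\cdots dt_L=\sum_{m\in\mathbb{Z}^L}\langle\Psi|f_{L+1}(t_{L+1})\cdots f_M(t_M)|v^{(m)}\rangle\prod_{a=1}^L\xi_a^{-m_a-1}d\xi_a ,$$
where $v^{(m)}$ is $v$ with $|\lambda\rangle$ replaced by $f_1(m_1)\cdots f_L(m_L)|\lambda\rangle$. The latter vector has weight $\lambda-\gamma$ and depth $-\sum m_a$. Since $G_\Psi\neq0$, there is a least depth $n\geq0$ among the non-zero terms. Then
\begin{equation}\label{occurs}
\lambda-\gamma\ \text{ is a weight of }\ \mh_\lambda(n),
\end{equation}
and the coefficient of $d\xi_1\cdots d\xi_L$ has order at least $n-L$ along \eqref{curve}.

\subsection{The order of the master function}
Since the $\beta_a$ are simple, $|\beta_a|^2=2(\rho,\beta_a)$. Therefore
$$\sigma:=2\sum_{1\leq a<b\leq L}(\beta_a,\beta_b)=|\gamma|^2-2(\rho,\gamma).$$
In cases (S1) and (S2) we read off $2\kappa\ord_S\mr=2(\lambda,\gamma)-\sigma$. In case (S3), each difference $p-q$ that involves one of $t_1,\dots,t_L$ has order $-1$. The weights of these $L$ coordinates add up to $-\gamma$, and those of the others add up to $\gamma$. Hence $2\kappa\ord_S\mr=\sigma-2|\gamma|^2$.

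The codimension of $S$ is $L-1$ in case (S1), and $L$ otherwise. Adding the three contributions, we get
\begin{equation}\label{bounds}
2\kappa\,d^S(\omega_\Psi)\ \geq\
\begin{cases}
2\kappa(n-1)-|\gamma|^2+2(\rho,\gamma)&\text{in case (S1)},\\
2\kappa n-|\gamma|^2+2(\lambda,\gamma)+2(\rho,\gamma)&\text{in case (S2)},\\
2\kappa n-|\gamma|^2-2(\rho,\gamma)&\text{in case (S3)}.
\end{cases}
\end{equation}

\subsection{Three inequalities for weights}
The next lemma completes the proof of Theorem~\ref{deg}.

\begin{lemma}\label{weights}
In each case, \eqref{occurs} implies that the right side of \eqref{bounds} is positive.
\end{lemma}
\begin{proof}
We have $(\rho,\gamma)>0$, and \eqref{kac} gives $|\gamma|^2-2(\lambda,\gamma)\leq2kn$. This settles (S2).

In the other two cases $\lambda=0$, so $|\gamma|^2\leq2kn$. By \eqref{pbw}, $\gamma$ is a sum of at most $n$ roots. Hence $n\geq1$, and \eqref{roots} gives
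$$(\rho,\gamma)\leq(g^*-1)n,\qquad|\gamma|^2\leq2n^2 .$$
The first of these yields $|\gamma|^2+2(\rho,\gamma)\leq2(\kappa-1)n<2\kappa n$, which settles (S3).

Consider (S1). If $n\geq2$, then
$$|\gamma|^2=\tfrac1n|\gamma|^2+\tfrac{n-1}{n}|\gamma|^2\leq2n+2k(n-1)\leq2(k+2)(n-1)\leq2\kappa(n-1),$$
which suffices. If $n=1$, then $\gamma$ is a positive root. It is not simple, because $L\geq2$, and so $2(\rho,\gamma)>|\gamma|^2$.
\end{proof}

\section{The map to cohomology}
\subsection{Flatness on the open variety}
\begin{proposition}[Schechtman--Varchenko]\label{flat}
If $\Psi$ is a local flat section of $\mv$, the integral of $\omega_\Psi$ over any continuously varying compact $M$-cycle in $Y_z$ is locally constant in $z$.
\end{proposition}

For $\pi=(I_1,\dots,I_N)$, call $\{z_i\}\cup\{t_a:a\in I_i\}$ the $i$th group of coordinates. For $i\neq j$ put
$$c_{ij}(\pi)=\sum_{p,q}\frac{(\mu(p),\mu(q))}{p-q},$$
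where $p$ runs over the $i$th group and $q$ over the $j$th. The proposition rests on the following identity.

\begin{lemma}\label{two}
$\displaystyle\frac{\Omega_{ij}\,w}{z_i-z_j}=\sum_\pi c_{ij}(\pi)\,w_\pi$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{flat}]
Fix $i$. The vector field $\partial_\pi=\partial/\partial z_i+\sum_{a\in I_i}\partial/\partial t_a$ translates the $i$th group. Hence $\partial_\pi w_\pi=0$ and $\kappa\,\partial_\pi\mr=-\sum_{j\neq i}c_{ij}(\pi)\mr$. By \eqref{KZ} and Lemma~\ref{two}, $\sum_\pi\partial_\pi\bigl(\mr\,\Psi(w_\pi)\bigr)=0$. By Lemma~\ref{formula}, this says that
$$\frac{\partial}{\partial z_i}(\mr\,G_\Psi)=-\sum_{a=1}^M\frac{\partial}{\partial t_a}\Bigl(\mr\sum_{\pi:\,a\in I_i}\Psi(w_\pi)\Bigr).$$
So $\partial\omega_\Psi/\partial z_i$ is exact on $Y_z$. A compact cycle can be moved to nearby fibres without changing its $t$-coordinates, and we may then differentiate under the integral sign.
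\end{proof}

\subsection{Proof of Lemma~\ref{two}}\label{s:two}
Fix distinct $t_1,\dots,t_M$. Extend scalars to the commutative ring $\CC[\epsilon_1,\dots,\epsilon_M]/(\epsilon_1^2,\dots,\epsilon_M^2)$, and put $F_a=\epsilon_af_a$. Summing over all sequences of distinct indices, define
\begin{align*}
g(y)&=\sum\frac{F_{a_1}\cdots F_{a_\ell}}{(t_{a_1}-t_{a_2})\cdots(t_{a_\ell}-y)},\\
\Gamma(x,y)&=\sum\frac{F_{a_1}\cdots F_{a_\ell}}{(x-t_{a_1})(t_{a_1}-t_{a_2})\cdots(t_{a_\ell}-y)} .
\end{align*}
The empty sequence contributes $1$ and $1/(x-y)$ respectively. Then $w$ is the coefficient of $\epsilon_1\cdots\epsilon_M$ in $g(z_1)v_1\otimes\dots\otimes g(z_N)v_N$.

\smallskip
\emph{Step 1.} Let $\Delta$ be the coproduct of $U(\frn_-)$. We claim that
\begin{equation}\label{green}
(x-y)\,\Gamma(x,y)=g(x)^{-1}g(y),\qquad\Delta g(y)=g(y)\otimes g(y).
\end{equation}
Let $\phi(y)$ be either $g(y)$ or $(x-y)\Gamma(x,y)$. It is regular on $\pone$ away from the $t_a$. Its polar part at $t_a$ is $\phi_a(t_a)F_a/(t_a-y)$, where $\phi_a=\phi|_{\epsilon_a=0}$ is regular at $t_a$. Put $e_a=1-F_a/(t_a-y)$. Since $\phi F_a=\phi_aF_a$, the product $\phi e_a$ is regular at $t_a$. So is its inverse, because $\phi e_a-1$ is nilpotent. It follows that $(x-y)\Gamma(x,y)g(y)^{-1}$ has no poles in $y$, and hence equals its value $g(x)^{-1}$ at $y=x$. Likewise $\Delta e_a=e_a\otimes e_a$, so $(\Delta g)(g\otimes g)^{-1}$ has no poles and equals its value $1$ at $\infty$. This proves \eqref{green}.

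Being group-like, $g(y)$ is the exponential of an element of $\frn_-$ with nilpotent coefficients. So $g(y)\otimes g(y)$ commutes with $\Omega$, and conjugation by $g(x)^{-1}g(y)$ acts on $\frg$ as $(x-y)\ad\Gamma(x,y)$. Here $\ad$ is the adjoint representation, extended to the enveloping algebra. Therefore
\begin{equation}\label{conj}
\frac{\Omega}{x-y}\,\bigl(g(x)\otimes g(y)\bigr)=\bigl(g(x)\otimes g(y)\bigr)\,T,\qquad T=(\ad\Gamma(x,y)\otimes1)\,\Omega\in\frg\otimes\frg .
\end{equation}
Let $g^a(x)$ be the sum of the terms of $g(x)$ that contain $\epsilon_a$, and put $Z_a(x)=\ad\Gamma(x,t_a)F_a$. (In factors multiplied by $F_a$ we set $\epsilon_a=0$ before evaluating at $t_a$.) Cutting each sequence at $a$ and using \eqref{green}, we get
\begin{equation}\label{cut}
g^a(x)=g(t_a)F_a\Gamma(t_a,x)=\frac{g(t_a)F_a\,g(t_a)^{-1}g(x)}{t_a-x}=-g(x)Z_a(x).
\end{equation}

\smallskip
\emph{Step 2.} We compute $T$ modulo $\frn_+\otimes\frg+\frg\otimes\frn_+$, which annihilates $v_i\otimes v_j$. Grade $\frg$ by the height of roots, and write $\Omega=\sum_r\Omega^{r}$ with $\Omega^r\in\frg_r\otimes\frg_{-r}$. Each $F_a$ has degree $-1$, so the invariance of $\Omega$ gives $(\ad F_a\otimes1)\Omega^{r}=-(1\otimes\ad F_a)\Omega^{r-1}$. Only the $\Omega^r$ with $0\leq r\leq\ell$ contribute to $(\ad(F_{a_1}\cdots F_{a_\ell})\otimes1)\Omega$. In the term with $\Omega^r$, move the last $r=\ell-m$ operators to the second factor:
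$$\bigl(\ad(F_{a_1}\cdots F_{a_\ell})\otimes1\bigr)\Omega\equiv\sum_{m=0}^{\ell}(-1)^{\ell-m}\bigl(\ad(F_{a_1}\cdots F_{a_m})\otimes\ad(F_{a_\ell}\cdots F_{a_{m+1}})\bigr)\Omega^0 .$$
Now divide by $(x-t_{a_1})\cdots(t_{a_\ell}-y)$, and use the sign $(-1)^{\ell-m}$ to reverse the last $\ell-m$ of these $\ell+1$ differences. Since $\Omega^0$ is the Casimir tensor of $\frh$, and $[F_a,H]=(\beta_a,H)F_a$ for $H\in\frh$, summation over all sequences gives
$$T\equiv\frac{\Omega^0}{x-y}+\sum_a\frac{Z_a(x)\otimes\beta_a}{t_a-y}+\sum_b\frac{\beta_b\otimes Z_b(y)}{x-t_b}+\sum_{a\neq b}\frac{(\beta_a,\beta_b)\,Z_a(x)\otimes Z_b(y)}{t_a-t_b}.$$
The four parts come from $\ell=0$, $m=\ell>0$, $m=0<\ell$ and $0<m<\ell$ respectively.

\smallskip
\emph{Step 3.} Apply \eqref{conj} to $v_i\otimes v_j$, with $x=z_i$ and $y=z_j$. By Step 2 and \eqref{cut},
\begin{multline*}
\frac{\Omega}{x-y}\,g(x)v_i\otimes g(y)v_j=\frac{(\lambda_i,\lambda_j)}{x-y}\,g(x)v_i\otimes g(y)v_j-\sum_a\frac{(\beta_a,\lambda_j)}{t_a-y}\,g^a(x)v_i\otimes g(y)v_j\\
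-\sum_b\frac{(\lambda_i,\beta_b)}{x-t_b}\,g(x)v_i\otimes g^b(y)v_j+\sum_{a\neq b}\frac{(\beta_a,\beta_b)}{t_a-t_b}\,g^a(x)v_i\otimes g^b(y)v_j .
\end{multline*}
Tensor with the remaining factors $g(z_l)v_l$ and take the coefficient of $\epsilon_1\cdots\epsilon_M$. The factor $g^a(x)$ selects the $\pi$ with $a\in I_i$, and $g^b(y)$ selects those with $b\in I_j$. So $w_\pi$ appears on the right with coefficient $c_{ij}(\pi)$. \qed

\section{Unitarity}\label{s:unit}
We now prove Theorem~\ref{main}. Part (1) is contained in Theorem~\ref{ext}. By Lemma~\ref{formula} the map $\Psi\mapsto\omega_\Psi$ is injective. Hence the Hermitian form in (3) is positive definite, and $\Psi\mapsto[\omega_\Psi]\in H^{M,0}(\overline{Y}_z)$ is injective. It remains to prove the two flatness statements.

\subsection{Flatness on the compactification}
By resolution of singularities and generic smoothness, over some dense Zariski open set $U\subseteq\mc$ there is a smooth projective family $\overline{Y}_z\supset Y_z$ whose boundaries $B_z$ form a relative divisor with simple normal crossings. The family of pairs $(\overline{Y}_z,B_z)$ is topologically locally trivial. So
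$$K_z=\ker\bigl(H^M(\overline{Y}_z,\CC)\to H^M(Y_z,\CC)\bigr)$$
defines a local subsystem $K$, stable under complex conjugation. Its orthogonal $K^\perp$ for the cup product pairing $Q$ is also a local subsystem. A class in $K_z$ is Poincar\'e dual to an $M$-cycle in $B_z$, and we may take each simplex of this cycle to lie in one component of $B_z$. These components have complex dimension $M-1$, so holomorphic $M$-forms restrict to zero on them. Thus
\begin{equation}\label{perp}
H^{M,0}\oplus H^{0,M}\subseteq K^\perp .
\end{equation}

We use two classical facts \cite[\S\S6.3, 10.2]{V}. By Griffiths transversality, the Gauss--Manin derivative of a holomorphic section of $H^{M,0}$ lies in $H^{M,0}\oplus H^{M-1,1}$. By the Hodge--Riemann relations, $Q(c,\bar c)\neq0$ for every non-zero primitive class $c\in H^M$ of pure Hodge type.

Let $\Psi$ be a local flat section of $\mv$ on $U$. The relative form $\omega_\Psi$ is meromorphic on the compactified family and regular on every fibre. It is therefore holomorphic, and $[\omega_\Psi]$ is a holomorphic section of $H^{M,0}$. Let $c$ be its Gauss--Manin derivative along $\partial/\partial z_i$.

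Proposition~\ref{flat} says that $c\in K$. By \eqref{perp}, $c$ is orthogonal to $H^{0,M}$, so its $(M,0)$ component vanishes, and $c$ has type $(M-1,1)$. On the other hand, $[\omega_\Psi]$ lies in $K^\perp$ and is primitive, because it has type $(M,0)$. Both conditions define local subsystems, so $c$ too lies in $K^\perp$ and is primitive. As $\bar c\in K$, we get $Q(c,\bar c)=0$, and hence $c=0$. This proves (2).

\subsection{Invariance of the metric}
Let $\Psi$ be a flat section of $\mv$ on a ball $W\subset\mc$. On $W\cap U$ we have
$$(\Psi,\Psi)=(\sqrt{-1})^{M^2}\,Q\bigl([\omega_\Psi],\overline{[\omega_\Psi]}\bigr).$$
This function is locally constant by (2), since $Q$ is flat. The set $W\cap U$ is connected and dense in $W$, and $(\Psi,\Psi)$ is continuous on $W$ by Theorem~\ref{ext}. So $(\Psi,\Psi)$ is constant on $W$. By polarization, the same holds for $(\Psi,\Psi')$ whenever $\Psi$ and $\Psi'$ are flat. This proves (3), and completes the proof of Theorem~\ref{main}. \qed

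\end{document}
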